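# Hodge theory for Kählerian Landau–Ginzburg models and a Hodge index theorem for their D-branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop Hodge theory for a holomorphic function $W$ with compact critical set on an arbitrary Kähler manifold $X$. The critical set may be singular and non-reduced, and nothing is assumed at infinity. We prove that the bulk and boundary Witten Laplacians have a spectral gap above a finite cluster of eigenvalues, whose eigenforms give the state spaces of the B-type topological theory. Over a ring of asymptotic scalars, this yields an exact Hodge decomposition, a $\partial\bar\partial$-lemma and a canonical real structure satisfying the Hodge–Riemann relations. We deduce the hard Lefschetz theorem for the bulk state space and a Hodge index theorem for the Euler form of topological D-branes.

## 1. Introduction

Babalic, Doryn, Lazaroiu and Tavakol [BDLT] constructed the state spaces of the B-type Landau–Ginzburg (LG) theory of a pair $(X,W)$. Here $X$ is a Kählerian Calabi–Yau manifold of dimension $d$ and $W$ is a holomorphic function with compact critical set $Z_W$. The bulk states form an algebra $\mathrm{HPV}(X,W)$, and the D-branes form a category $\mathrm{HDF}(X,W)$ of holomorphic factorizations. The traces on both are non-degenerate by [DL], even when $X$ is not Kählerian.

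Physics predicts much more for Kählerian $X$. The topological states should be the ground states of a supersymmetric Hamiltonian, and they should carry a real structure and a positive metric [W, CV]. The existing $L^2$ theories [F, LW] establish this for a complete metric and a function $W$ satisfying growth conditions at infinity. A general LG pair comes with no such data. We show that compactness of $Z_W$ suffices.

For $t\ge1$, consider the following operators on differential forms:
$$D''_t=\bar\partial-t\,\partial W\wedge,\qquad D'_t=\partial-t\,\bar\partial\overline W\wedge,\qquad \Delta_t=[D''_t,D''^*_t].$$
Let $H=\bigoplus_k H^k$ be the cohomology of $D''_1$, graded by total degree. Contraction with a holomorphic volume form gives $H^{d+k}\simeq\mathrm{HPV}^k(X,W)$. For holomorphic factorizations $a,b$ with defect differential $\mathfrak d_{a,b}$, the boundary Laplacian is defined in the same way from $\bar\partial+t\,\mathfrak d_{a,b}$.

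**Theorem 1.1.** *Let $X$ be Hermitian and $Z_W$ compact. Let $U\supset Z_W$ be a relatively compact open set with smooth boundary. As $t\to\infty$, exactly $\dim H$ Dirichlet eigenvalues of $\Delta_t$ on $U$ are $O(t^{-\infty})$, and all others are at least $c\,t^{2-2d}$, where $c>0$. The same holds for the boundary Laplacian, with $\mathrm{Hom}_{\mathrm{HDF}(X,W)}(a,b)$ in place of $H$.*

Let $\mathbb K$ be the ring of functions of $t$ of polynomial growth, modulo those which are $O(t^{-\infty})$. Let $\mathcal C$ be the corresponding $\mathbb K$-module of families of forms concentrating on $Z_W$ (Definition 2.1). Write $L$ for multiplication by the Kähler form. Using compactly supported representatives, define a pairing on $H$ by
$$\langle[\alpha],[\alpha']\rangle=\int_X\big((-1)^p\alpha\big)\wedge\alpha',$$
where $p$ is the holomorphic degree. Put $\epsilon_k=1$ for even $k$ and $\epsilon_k=-i$ for odd $k$.

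**Theorem 1.2.** *Let $X$ be Kähler and $Z_W$ compact.*

1. *There is a canonical isomorphism $\mathrm H(\mathcal C,D''_t)\simeq H\otimes\mathbb K$. Every class has a unique harmonic representative in $\mathcal C$, and the $D'_tD''_t$-lemma holds in $\mathcal C$.*
2. *The maps $L^j:H^{d-j}\to H^{d+j}$ are bijective.*
3. *The module $H\otimes\mathbb K$ has a canonical antilinear involution $\kappa$, independent of the metric and commuting with $L$. If $k\le d$ and $c\in H^k\otimes\mathbb K$ is primitive, with harmonic representative $u$, then*
$$\epsilon_k\,\langle c,L^{d-k}\kappa c\rangle=(d-k)!\,\|u\|^2 .$$

Define the real vector space of *Hodge classes* by $\mathrm{Hdg}=\{c\in H\mid\kappa c=c\}$. A holomorphic factorization $a$ has a Chern character $\mathrm{ch}(a)\in H^{\rm even}$ (Definition 5.1). Its Mukai vector is $v(a)=\hat A(X)^{1/2}\,\mathrm{ch}(a)$, with components $v_k(a)\in H^k$. Let $\chi(a,b)$ be the Euler characteristic of $\mathrm{Hom}_{\mathrm{HDF}(X,W)}(a,b)$. We extend $v$ and $\chi$ to *virtual branes*, meaning formal integer combinations of factorizations.

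**Theorem 1.3.** *Let $X$ be a Kähler Calabi–Yau manifold and $Z_W$ compact.*

1. *Every Mukai vector lies in $\mathrm{Hdg}$, and $\chi(a,b)=\langle v(a),v(b)\rangle$.*
2. *The space $\mathrm{Hdg}$ is stable under Lefschetz decomposition. For even $k\le d$, the form $\langle c,L^{d-k}c\rangle$ is positive definite on the primitive part of $\mathrm{Hdg}^k$.*
3. *Let $d$ be even, and let $x$ be a virtual brane with $v_k(x)=0$ for $k<d$ and $Lv_d(x)=0$. Then $\chi(x,x)\ge0$, with equality only if $v_d(x)=0$.*

In particular, the Euler form is positive semi-definite whenever $d$ is even and $\dim Z_W\le1$ (Corollary 7.1).

For isolated singularities, this positivity is due to Moore, Piepmeyer, Spiroff and Walker [MPSW] in the graded case and to Brown and Walker [BW] in general. Riemann–Roch formulas for algebraic factorizations are proved in [PV, K, Sh]. Hard Lefschetz theorems for vanishing cohomology come from the theories of Hodge modules [Sai] and twistor $D$-modules [M1], and Theorem 1.2(2) can presumably also be extracted from them. Our method also recovers Mochizuki's extension [M2] of the Barannikov–Kontsevich degeneration theorem (Remark 4.5).

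As far as we know, the following are new in this generality: the spectral theorem, the Hodge decomposition and $\partial\bar\partial$-lemma without conditions at infinity, and the Hodge–Riemann relations for D-branes. The proofs use neither resolution of singularities nor $D$-modules.

The main idea is a comparison of two rates. The complexes for different $t$ are conjugate by an operator of polynomial size. The errors caused by cutting off near $Z_W$ are smaller than every power of $t$. These errors therefore vanish over $\mathbb K$, while the cohomology survives. No local normal form for $W$ is needed.

The paper is organized as follows. Section 2 introduces asymptotic forms. Section 3 proves a localization theorem which covers both sectors of the theory. Sections 4 and 5 treat the bulk and boundary sectors, and Section 6 completes the proofs. Section 7 discusses critical sets of small dimension, and Section 8 lists the remaining questions.

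### 1.1. Notations and conventions

Commutators are graded, and odd bundle endomorphisms anticommute with 1-forms. A dagger denotes the fibrewise adjoint and a star the formal adjoint. The even and odd parts of a Hermitian superbundle are orthogonal. "Graded" refers to the $\mathbb Z_2$-grading and, in the bulk sector, to the total form degree. A class $c$ of degree $k\le d$ is primitive if $L^{d-k+1}c=0$.

## 2. Asymptotic forms

Fix a compact subset $Z$ of a manifold $Y$ and an unbounded set $S\subset[1,\infty)$. We take $S=[1,\infty)$ unless stated otherwise. The following quotient construction is borrowed from Colombeau's generalized functions [Col].

**Definition 2.1.** Consider a family $(u_t)_{t\in S}$ of smooth sections of a vector bundle on $Y$, with no regularity in $t$ required. The family is:

- *moderate* if each $C^m$-seminorm on each compact set is $O(t^N)$ for some $N$;
- *negligible* if each such seminorm is $O(t^{-N})$ for all $N$;
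- *localized* if it is moderate and its restriction to $Y\setminus Z$ is negligible.

Let $\mathcal M$ and $\mathcal C$ be the spaces of moderate and localized families, taken modulo negligible ones. Let $\mathbb K$ be the ring of moderate families of complex numbers modulo negligible ones.

Multiplication by a cutoff function equal to $1$ near $Z$ is the identity on $\mathcal C$. Hence $\mathcal C$ depends only on a neighbourhood of $Z$. Integrals and $L^2$ products are defined on $\mathcal C$ using compactly supported representatives, and they take values in $\mathbb K$.

**Lemma 2.2.**

1. *A moderate family which is negligible in $L^2_{\rm loc}$ is negligible. In particular, $u\in\mathcal C$ vanishes if $\|u\|^2=0$ in $\mathbb K$.*
2. *Let $A\ge0$ be a smooth self-adjoint endomorphism which is positive outside $Z$. Let $N_t$ be a polynomial in $\sqrt t$ whose coefficients are endomorphism-valued forms of positive degree, and let $\gamma>0$. Then $\exp(-s(t^\gamma A+N_t))$ is moderate, uniformly for $s\in[0,1]$. It is localized for $s=1$.*

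*Proof.* Part 1 follows from Sobolev embedding and the inequality $\|u\|_{H^m}^2\le C\|u\|_{L^2}\|u\|_{H^{2m}}$ for sections supported in a fixed compact set.

For part 2, note that $N_t$ is nilpotent. By Duhamel's formula, the exponential and each of its derivatives is a finite sum of integrals, over simplices $\sum s_j=s$, of products
$$e^{-s_0t^\gamma A}X_1e^{-s_1t^\gamma A}\cdots X_me^{-s_mt^\gamma A}.$$
The $X_j$ are polynomially bounded. The product of the norms of the exponential factors is at most $1$. On a compact subset of $Y\setminus Z$ it is at most $e^{-cst^\gamma}$ for some $c>0$. ∎

## 3. The localization theorem

Let $X$ be a Hermitian manifold and $Z\subset X$ a compact subset.

**Definition 3.1.** A *localizing complex* is a Hermitian holomorphic superbundle $\mathcal V$ with an odd holomorphic endomorphism $\delta$, such that $\delta^2=0$ and $\delta$ is fibrewise exact outside $Z$.

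Let $\mathcal A$ be the space of smooth $\mathcal V$-valued $(0,*)$-forms. Put $\delta_t=\bar\partial+t\delta$ and $V=\delta+\delta^\dagger$. Then
$$\Delta_t=[\delta_t,\delta_t^*]=\Delta_0+tB+t^2V^2,\tag{3.1}$$
where $B=[\bar\partial,\delta^\dagger]+[\bar\partial^*,\delta]$ is a bundle endomorphism and $V^2>0$ outside $Z$. If $\tau_t$ multiplies $(0,q)$-forms by $t^{-q}$, then
$$\delta_t=t\,\tau_t\delta_1\tau_t^{-1}.\tag{3.2}$$
In this section $H$ denotes the cohomology of $(\mathcal A,\delta_1)$.

We need two examples, both with $Z=Z_W$.

- The *bulk complex* has $\mathcal V=\wedge T^*X$ and $\delta=-\partial W\wedge$.
- The *boundary complex* of $a=(E_a,D_a)$ and $b=(E_b,D_b)$ has $\mathcal V=Hom(E_a,E_b)$ and $\delta f=D_bf-(-1)^{|f|}fD_a$. It is exact outside $Z_W$, because $[D_b,\partial_jD_b]=\partial_jW$ in a holomorphic frame.

### 3.1. A finite-dimensional retraction

**Proposition 3.2.** *There is a finite-dimensional graded space $H_0\subset\mathcal A$ of compactly supported cocycles, a continuous graded projection $\Pi$ onto $H_0$, and a properly supported pseudodifferential operator $P$ of order zero, such that*
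$$\Pi\delta_1=0,\qquad 1-\Pi=[\delta_1,P].$$
*Thus $H_0\simeq H$. Moreover, $H$ agrees with the compactly supported cohomology.*

*Proof.* We begin with the homotopy used in [BDLT, §§3–4]. Outside $Z$, the endomorphism $r=\delta^\dagger V^{-2}$ satisfies $[\delta,r]=1$. Hence $[\delta_1,r]=1+[\bar\partial,r]$ is a unipotent bundle map commuting with $\delta_1$. The operator $R=r[\delta_1,r]^{-1}$ then satisfies $[\delta_1,R]=1$. Choose $\rho\in C_c^\infty(X)$ equal to $1$ near $Z$. Then
$$\pi=1-[\delta_1,(1-\rho)R]=\rho+\bar\partial\rho\wedge R$$
is a compactly supported bundle map. This proves the last assertion.

Let $G_1$ be a properly supported graded parametrix of $\Delta_1$. Since $\delta_1$ commutes with $\Delta_1$, it commutes with $G_1$ modulo smoothing operators. Hence $\Sigma=1-[\delta_1,\delta_1^*G_1]$ is a smoothing chain map. The chain map $T=\pi\Sigma\pi$ has a smooth compactly supported kernel, and $1-T=[\delta_1,P_0]$ with
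$$P_0=(1-\rho)R+\pi\delta_1^*G_1+\pi\Sigma(1-\rho)R .$$

By Riesz–Fredholm theory, for large $m$ we have a decomposition into subcomplexes
$$\mathcal A=N\oplus N',\qquad N=\ker(1-T)^m,\quad N'=\mathrm{im}(1-T)^m .$$
Here $N=TN$ is finite-dimensional and $1-T$ is invertible on $N'$. Let $\Pi_1$ be the projection onto $N$. Let $A$ equal $(1-T)^{-1}$ on $N'$ and zero on $N$. Both $\Pi_1$ and $A-1$ have smooth compactly supported kernels, and $1-\Pi_1=[\delta_1,P_0A]$. Splitting the finite-dimensional complex $N$ into a space $H_0$ of cocycles and a contractible summand gives $\Pi$ and $P$. ∎

**Proposition 3.3.** *For every $S$, the map $u\mapsto\Pi\tau_t^{-1}u$ induces an isomorphism $\mathrm H(\mathcal C,\delta_t)\simeq H\otimes\mathbb K$. It does not depend on the choice of $\Pi$.*

*Proof.* Continuous operators on $\mathcal A$ act on $\mathcal M$, and so do $\tau_t^{\pm1}$. By (3.2) and Proposition 3.2, the map $[\alpha]\mapsto[\tau_t\alpha]$ is an isomorphism $H\otimes\mathbb K\to\mathrm H(\mathcal M,\delta_t)$, with the stated inverse.

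Put $K_t=[\delta_t,t\delta^\dagger]=t^2V^2+t[\bar\partial,\delta^\dagger]$. This bundle map commutes with $\delta_t$, so
$$1-e^{-K_t}=[\delta_t,J_t],\qquad J_t=\int_0^1t\delta^\dagger e^{-sK_t}\,ds.\tag{3.3}$$
This is a variant of the bulk flow of [BDLT]. By Lemma 2.2, $J_t$ preserves $\mathcal M$ and $\mathcal C$, while $e^{-K_t}$ maps $\mathcal M$ into $\mathcal C$. Hence $\mathcal M/\mathcal C$ is contractible. ∎

### 3.2. Small eigenvalues and Hodge decomposition

**Definition 3.4.** A *compact model* is a compact manifold $M$, possibly with boundary, whose interior contains a neighbourhood of $Z$. It carries extensions of the metric, the graded Hermitian bundle and the operators (3.1) from that neighbourhood. We require that $\Delta_0$ be of Laplace type, that $\Delta_t$ be graded, formally self-adjoint and non-negative, and that $V^2>0$ outside $Z$. We impose Dirichlet conditions on $\partial M$.

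For example, the set $\overline U$ in Theorem 1.1 is a compact model. A family on $M$ is called *concentrated* if it is moderate in the interior and its $L^2$-norm outside each neighbourhood of $Z$ is negligible. By Lemma 2.2, such a family defines an element of $\mathcal C$.

**Lemma 3.5.** *Let $u_t$ be smooth on $M$ and zero on $\partial M$, with $\|u_t\|$ polynomially bounded. Let $\lambda_t$ be a bounded real function. If $f_t=(\Delta_t-\lambda_t)u_t$ is concentrated, then so is $u_t$.*

*Proof.* We have $\Delta_0u_t=f_t+(\lambda_t-tB-t^2V^2)u_t$. Interior elliptic estimates and induction on the Sobolev index show that $u_t$ is moderate.

Let $g$ be a smooth real function on $M$ vanishing near $Z$. Integration by parts gives, for large $t$,
$$ct^2\|gu_t\|^2\le\big((\Delta_t-\lambda_t)gu_t,\,gu_t\big)\le\big|(f_t,g^2u_t)\big|+C\,\big\||dg|\,u_t\big\|^2 .$$
The first term on the right is negligible. Choose $g'$ vanishing near $Z$ and equal to $1$ on the support of $g$. Then $\|gu_t\|\le Ct^{-1}\|g'u_t\|+O(t^{-\infty})$. Iterating this inequality proves the claim. ∎

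Let $\lambda_1(t)\le\lambda_2(t)\le\cdots$ be the eigenvalues of a compact model. Choose orthonormal homogeneous eigenforms $e_j(t)$, and put $h=\dim H$.

**Proposition 3.6.**

1. *The eigenvalues $\lambda_1,\dots,\lambda_h$ are negligible, and $\lambda_{h+1}\ge t^{-N}$ for some $N$ and all large $t$. For large $t$, the span of $e_1,\dots,e_h$ has the same graded dimension as $H$.*
2. *Let $\mathcal H$ be the kernel of $\Delta_t$ on $\mathcal C$. Then $\mathcal C=\mathcal H\oplus\Delta_t\mathcal C$, and $\Delta_t$ is invertible on the second summand. The operators $\delta_t$ and $\delta_t^*$ vanish on $\mathcal H$, and $\mathcal H\to\mathrm H(\mathcal C,\delta_t)$ is bijective.*

*Proof.* *Step 1: on any unbounded set $S$, at most $h$ eigenvalues are negligible.* If $u\in\mathcal H$, then $\|\delta_tu\|^2+\|\delta_t^*u\|^2=0$ in $\mathbb K$. Hence $\delta_tu=\delta_t^*u=0$ by Lemma 2.2.

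Suppose that $\lambda_1,\dots,\lambda_m$ are negligible on $S$. By Lemma 3.5, the forms $e_1,\dots,e_m$ define orthonormal elements of $\mathcal H$. They are orthogonal to $\delta_t\mathcal C$, so their cohomology classes are independent over $\mathbb K$. Proposition 3.3 gives an injection $\mathbb K^m\to\mathbb K^h$. Since $\mathbb K$ is a non-zero commutative ring, $m\le h$.

*Step 2: if $\lambda_1,\dots,\lambda_m$ are negligible on $S$ and $\lambda_{m+1}\ge t^{-N}$ on $S$, then part 2 holds over $S$ and $m=h$.* Let $\mathsf H_t$ be the orthogonal projection onto the span of $e_1,\dots,e_m$. Let $G_t$ be zero on this span and $\Delta_t^{-1}$ on its complement, so that $\|G_t\|\le t^N$.

Represent $u\in\mathcal C$ by a family supported near $Z$. Then $\mathsf H_tu_t$ is concentrated. Since $\Delta_tG_tu_t=u_t-\mathsf H_tu_t$, Lemma 3.5 shows that $G_tu_t$ is concentrated as well. By Lemma 2.2, both operators send negligible families to negligible ones. They therefore act on $\mathcal C$, where
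$$\Delta_tG_t=G_t\Delta_t=1-\mathsf H_t,\qquad \Delta_t\mathsf H_t=\mathsf H_t\Delta_t=0 .$$
Thus $\mathcal H$ is free on $e_1,\dots,e_m$, and the asserted decomposition holds.

Any operator on $\mathcal C$ which commutes with $\Delta_t$ preserves both summands, so it commutes with $\mathsf H_t$ and $G_t$. In particular $1-\mathsf H_t=[\delta_t,\delta_t^*G_t]$. Hence $\mathcal H\simeq\mathrm H(\mathcal C,\delta_t)$, and $m=h$.

*Step 3: conclusion.* Let $m\le h$ be the number of eigenvalues which are negligible on $[1,\infty)$. Then $\lambda_{m+1}\ge t^{-N}$ on some unbounded set, for some $N$. Step 2 gives $m=h$.

If $\lambda_{h+1}$ had no polynomial lower bound for large $t$, it would be negligible along some sequence $t_j\to\infty$. This contradicts Step 1. Step 2 therefore applies to all large $t$.

Finally, apply Step 2 to any unbounded set on which the degrees of $e_1,\dots,e_h$ are constant. This gives the statement about graded dimensions. ∎

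**Proposition 3.7.** *For the compact model $\overline U\subset X$, we have $\lambda_{h+1}\ge c\,t^{2-2d}$ with $c>0$.*

*Proof.* Put $P_t=t^{-1}\tau_tP\tau_t^{-1}$. Its norm from $L^2(U)$ to $L^2(U)$ is $O(t^{d-1})$, and $1-\tau_t\Pi\tau_t^{-1}=[\delta_t,P_t]$. If $u$ is compactly supported in $U$ and orthogonal to $\tau_tH_0$, then
$$\|u\|^2=(P_tu,\delta_t^*u)+(P_t\delta_tu,u)\le Ct^{d-1}\|u\|\,(\Delta_tu,u)^{1/2}.$$
Orthogonality imposes at most $h$ linear conditions, so the min–max principle gives the result. ∎

## 4. The bulk sector

Assume now that $X$ is Kähler, and apply Section 3 to the bulk complex. Then $\delta_t=D''_t$.

Let $\sigma_t$ be the algebra automorphism which multiplies $(p,q)$-forms by $t^{(p-q)/2}$. It equals $t^{k/2}\tau_t$ in total degree $k$. By Proposition 3.3, we have a canonical isomorphism
$$\Phi:\mathrm H(\mathcal C,D''_t)\to H\otimes\mathbb K,\qquad \Phi[u]=[\Pi\sigma_t^{-1}u].$$

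The operator $(-1)^p$ intertwines $D''_t$ with $\bar\partial+t\,\partial W\wedge$, and
$$\bar\partial(\beta\wedge\alpha)=\big((\bar\partial+t\,\partial W\wedge)\beta\big)\wedge\alpha+(-1)^{|\beta|}\beta\wedge D''_t\alpha .$$
By Stokes' theorem, the formula for $\langle\,,\rangle$ therefore defines pairings on $H$ and on $\mathrm H(\mathcal C,D''_t)$.

**Proposition 4.1.** *The map $\Phi$ preserves these pairings. It commutes with multiplication by closed forms of type $(j,j)$.*

*Proof.* Multiplication by such a form commutes with $D''_t$ and $\sigma_t$, which gives the second claim. If $\alpha$ is a compactly supported cocycle, then $\Phi^{-1}[\alpha]$ is represented by $e^{-K_t}\sigma_t\alpha$. By (3.3), this differs from $\sigma_t\alpha$ by the differential of a compactly supported form. The first claim follows because $\sigma_t$ is multiplicative and acts trivially on top forms. ∎

### 4.1. The Kähler identities

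Let $\Lambda=L^\dagger$. Taking symbols in the usual identities $\partial^*=i[\Lambda,\bar\partial]$ and $\bar\partial^*=-i[\Lambda,\partial]$ gives, for any $(1,0)$-form $\theta$,
$$(\theta\wedge)^\dagger=-i[\Lambda,\bar\theta\wedge],\qquad(\bar\theta\wedge)^\dagger=i[\Lambda,\theta\wedge].$$
Consequently
$$D'^*_t=i[\Lambda,D''_t],\qquad D''^*_t=-i[\Lambda,D'_t].\tag{4.1}$$
These are Simpson's identities for the rank one Higgs bundle $(\mathcal O_X,-t\,\partial W)$.

The operators $D'_t$ and $D''_t$ square to zero, anticommute, and commute with $L$. As in [Sim, §2], it follows by local algebra that $[D'_t,D''^*_t]=0$ and $\Delta_t=[D'_t,D'^*_t]$. It also follows that $\Delta_t$ commutes with $L$, $\Lambda$, $D'_t$, $D''_t$ and their adjoints. Since $D'_t$ is the complex conjugate of $D''_t$, the Laplacian is real.

**Proposition 4.2.** *The module $\mathcal H$ is stable under $L$, $\Lambda$ and complex conjugation, and it is annihilated by $D'_t$. If $u\in\mathcal C$ is closed for both $D'_t$ and $D''_t$ and exact for one of them, then $u\in D'_tD''_t\mathcal C$.*

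*Proof.* The first statement follows from the commutation relations and Proposition 3.6. For the second, exactness gives $\mathsf H_tu=0$. Hence $u=D''_tD''^*_tG_tu$ and $u=D'_tD'^*_tG_tu$. Substituting one formula into the other gives $u=D'_tD''_t\,D''^*_tD'^*_tG_t^2u$. ∎

**Definition 4.3.** The involution $\kappa$ is complex conjugation on $\mathcal H$, transported to $H\otimes\mathbb K$ by $\Phi$.

If $u\in\mathcal C$ is closed for both $D'_t$ and $D''_t$, then so is $\bar u$. Since $\mathsf H_t$ commutes with conjugation on $\mathcal C$, we have
$$\kappa\,\Phi[u]=\Phi[\bar u].\tag{4.2}$$
Every class has such a representative, so (4.2) characterizes $\kappa$ without reference to the metric. It also shows that $\kappa$ commutes with multiplication by real closed forms of type $(j,j)$.

### 4.2. Vanishing and degeneration

**Proposition 4.4.** *Let $\mathcal L$ be a holomorphic line bundle with a metric of positive curvature near $Z_W$. Then the cohomology of $D''_1$ on $\mathcal L$-valued forms vanishes in degrees $k>d$.*

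*Proof.* By Proposition 3.3 we may shrink $X$ around $Z_W$. Take the curvature form $i\Theta$ as the Kähler form. Define $D'_t$ using the Chern connection. Then (4.1) still holds, while $[D'_t,D''_t]=\Theta$. The Bochner–Kodaira–Nakano computation gives
$$\Delta_t=[D'_t,D'^*_t]+[L,\Lambda]=[D'_t,D'^*_t]+(k-d)$$
in degree $k$. Thus $\mathcal H^k=0$ for $k>d$, and Propositions 3.3 and 3.6 apply. ∎

**Remark 4.5.** We also recover the degeneration theorem of [M2]. Let $z$ be a formal variable. For $u\in\mathcal H$, the series $e^{-zt\overline W}u$ is annihilated by $D''_t+z\partial$. This operator equals $\sqrt t\,\sigma_t(D''_1+zt^{-1}\partial)\sigma_t^{-1}$. The perturbation lemma and Proposition 3.2 transfer $D''_1+z\partial$ to a differential $\sum_{j\ge1}z^jd_j$ on $H[[z]]$, by formulas which remain valid over $\mathbb K$. Every class in $H\otimes\mathbb K$ extends to a cocycle, so all $d_j$ vanish.

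## 5. The boundary sector

### 5.1. Chern characters

Let $a=(E,D)$ be a holomorphic factorization, so that $D^2=W$. Choose a Hermitian metric on $E$, with Chern connection $\nabla=\nabla'+\bar\partial$ and curvature $F$. For $\mu\ge0$, put
$$\mathbb F^\mu=[\bar\partial+D,\nabla'+\mu D^\dagger]=F+[\nabla',D]+\mu[\bar\partial,D^\dagger]+\mu[D,D^\dagger].$$
Since $(\bar\partial+D)^2=W$, the Jacobi identity gives $[\bar\partial+D,\mathbb F^\mu]=-\partial W$. Hence $[\bar\partial+D,e^{-\mathbb F^\mu}]=\partial W\,e^{-\mathbb F^\mu}$. Taking supertraces, we obtain
$$D''_1\,\mathrm{str}\,e^{-\mathbb F^\mu}=0,\qquad \frac{d}{d\mu}\,\mathrm{str}\,e^{-\mathbb F^\mu}=-D''_1\,\mathrm{str}\big(D^\dagger e^{-\mathbb F^\mu}\big).\tag{5.1}$$
The form $\mathrm{str}\,e^{-\mathbb F^\mu}$ has even degree. Let $\varphi$ multiply $2j$-forms by $(2\pi i)^{-j}$.

**Definition 5.1.** The *Chern character* of $a$ is the class $\mathrm{ch}(a)=[\varphi\,\mathrm{str}\,e^{-\mathbb F^0}]\in H^{\rm even}$.

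The next proof adapts the superconnection forms of [Q, BGS] to the case $D^2\ne0$.

**Proposition 5.2.** *The class $\mathrm{ch}(a)$ lies in $\mathrm{Hdg}$.*

*Proof.* Put
$$\mathbb F_t=\sigma_t\mathbb F^t=F+\sqrt t\,[\nabla,D+D^\dagger]+t[D,D^\dagger],\qquad \omega_a=\varphi\,\mathrm{str}\,e^{-\mathbb F_t}.$$

*The family $\omega_a$ is localized.* The endomorphism $[D,D^\dagger]$ is non-negative, with kernel $\ker D\cap(\mathrm{im}\,D)^\perp$. Where $W\ne0$, the map $D$ is invertible. Where $W=0$ and $\partial W\neq0$, the identity $[D,\partial_jD]=\partial_jW$ gives $\ker D=\mathrm{im}\,D$. Thus $[D,D^\dagger]>0$ outside $Z_W$, and Lemma 2.2 applies.

*It represents $\mathrm{ch}(a)$.* By (5.1), the form $\sigma_t^{-1}\omega_a$ is a $D''_1$-cocycle in the class $\mathrm{ch}(a)$ for each $t$. Hence $D''_t\omega_a=0$ and $\Phi[\omega_a]=\mathrm{ch}(a)$.

*It is real.* Let $\#$ be the antilinear map on endomorphism-valued forms which reverses products, sends a 1-form $\eta$ to $-\bar\eta$, and sends an endomorphism to its adjoint. It fixes each of the three terms of $\mathbb F_t$ and commutes with the supertrace. On scalar $2j$-forms it is $(-1)^j$ times complex conjugation. The degree $2j$ part of $\mathrm{str}\,e^{-\mathbb F_t}$ is therefore $i^j$ times a real form.

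It follows that $D'_t\omega_a=0$ as well, and (4.2) gives $\kappa\,\mathrm{ch}(a)=\mathrm{ch}(a)$. ∎

### 5.2. The Euler form

**Proposition 5.3.** *We have $\chi(a,b)=\langle\mathrm{ch}(a),\mathrm{Td}(X)\,\mathrm{ch}(b)\rangle$.*

*Proof.* Let $(\mathcal V,\delta)$ be the boundary complex of $a$ and $b$. Let $M$ be the double of $\overline U$. Since $M$ bounds $\overline U\times[0,1]$, it has a spin$^c$ structure extending that of $U$.

Extend the even part of $\mathcal V$ to $M$ by reflection. Outside $Z_W$, the map $V$ identifies the odd part with the even part. Use this identification to extend the odd part. After extending the metrics and connections, $V$ becomes an odd self-adjoint endomorphism on $M$ which is invertible outside $Z_W$.

Let $\mathcal D$ be the twisted spin$^c$ Dirac operator, normalized to equal $\bar\partial+\bar\partial^*$ near $Z_W$. Then $(\mathcal D+tV)^2$ defines a compact model. Each of its non-zero eigenspaces has superdimension zero. Proposition 3.6(1) therefore gives $\mathrm{ind}\,\mathcal D=\chi(a,b)$. By the index theorem [AS] and Quillen's formula for the Chern character [Q],
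$$\chi(a,b)=\int_M\varphi\,\mathrm{str}\,e^{-(\nabla+\sqrt tV)^2}\wedge\mathrm{Td}(M)\tag{5.2}$$
for every $t$. Here $\mathrm{Td}(M)$ is the spin$^c$ index form, which is the Todd form of $X$ near $Z_W$. By Lemma 2.2, the integrand is localized.

Near $Z_W$, the complex $(\mathcal V,\delta)$ is the tensor product of $b$ with the dual factorization $a^\vee$ of $-W$. The latter has differential $D_a^\vee\xi=-(-1)^{|\xi|}\xi D_a$. The curvatures add under tensor product, so the Chern form in (5.2) equals $\omega_{a^\vee}\wedge\omega_b$ there.

Dualization is a homomorphism of Lie superalgebras, and $(D_a^\vee)^\dagger=-(D_a^\dagger)^\vee$. Hence
$$\omega_{a^\vee}=\varphi\,\mathrm{str}\exp\big(F+\sqrt t\,[\nabla',D_a]-\sqrt t\,[\bar\partial,D_a^\dagger]-t[D_a,D_a^\dagger]\big)=(-1)^p\omega_a .$$
Thus (5.2) says that $\chi(a,b)=\langle\omega_a,\mathrm{Td}(X)\,\omega_b\rangle$ in $\mathbb K$. Proposition 4.1 turns this into the asserted equality of complex numbers. ∎

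## 6. Proof of the main theorems

*Proof of Theorem 1.1.* Apply Propositions 3.6 and 3.7 to the bulk and boundary complexes. ∎

*Proof of Theorem 1.2.* Part 1 is contained in Propositions 3.3, 3.6 and 4.2.

The map $L^j$ is a bundle isomorphism from $(d-j)$-forms to $(d+j)$-forms, and it commutes with $\Delta_t$. It therefore restricts to an isomorphism $\mathcal H^{d-j}\to\mathcal H^{d+j}$. By Proposition 4.1, the map $L^j:H^{d-j}\to H^{d+j}$ becomes bijective after tensoring with the non-zero $\mathbb C$-algebra $\mathbb K$. This proves part 2.

The involution $\kappa$ and its formal properties were obtained in Section 4.1. Let $c$ be primitive of degree $k$, with harmonic representative $u$. Then $L^{d-k+1}u$ is harmonic and has zero class, so it vanishes in $\mathcal C$. Projecting pointwise, we may represent $u$ by primitive forms. Weil's formula [H, Proposition 1.2.31] gives
$$(d-k)!\,\|u\|^2=(-1)^{k(k-1)/2}\int_X(i^{\,p-q}u)\wedge L^{d-k}\bar u .$$
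In degree $k$ we have $i^{\,p-q}=i^{-k}(-1)^p$ and $(-1)^{k(k-1)/2}i^{-k}=\epsilon_k$. Part 3 now follows from Proposition 4.1. ∎

*Proof of Theorem 1.3.* The canonical bundle is holomorphically trivial, so the first Chern form is $\bar\partial$-exact and acts by zero on $H$. Thus $\mathrm{Td}(X)$ acts as $\hat A(X)$. The form $\hat A(X)^{1/2}$ is real and closed, with components of type $(2j,2j)$. It therefore preserves $\mathrm{Hdg}$ and is self-adjoint for $\langle\,,\rangle$. Part 1 follows from Propositions 5.2 and 5.3.

Since $\kappa$ preserves degrees and commutes with $L$, it commutes with the projections of the Lefschetz decomposition. These projections are defined over $\mathbb C$ by Theorem 1.2(2), so they preserve $\mathrm{Hdg}$.

Let $c\in\mathrm{Hdg}^k$ be primitive, with $k$ even. By Theorem 1.2(3), the complex number $\langle c,L^{d-k}c\rangle$ differs from $(d-k)!\,\|u_t\|^2$ by a negligible function of $t$. It is therefore real and non-negative. If it vanishes, then $u=0$ by Lemma 2.2, and hence $c=0$. This proves part 2.

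Under the assumptions of part 3, the class $v_d(x)$ is primitive and $\chi(x,x)=\langle v_d(x),v_d(x)\rangle$. Part 2 gives the conclusion. ∎

## 7. Simplifications when the critical set has small dimension

By depth sensitivity, the Koszul complex $(\Omega_X^\bullet,\partial W\wedge)$ has no cohomology sheaves in degrees below $d-\dim Z_W$. Hence $H^k=0$ in those degrees. Theorem 1.2(2) then gives $H^k=0$ whenever $|k-d|>\dim Z_W$.

**Corollary 7.1.** *In the setting of Theorem 1.3, suppose that $d$ is even and $\dim Z_W\le1$. Then the Euler form is positive semi-definite. For a virtual brane $x$, the following are equivalent:*

- *$\chi(x,x)=0$;*
- *$\chi(x,b)=0$ for every brane $b$;*
- *$\mathrm{ch}(x)=0$.*

*Proof.* Here $H^{\rm even}=H^d$. Thus $v(x)=\mathrm{ch}(x)$ is primitive of degree $d$, and Theorem 1.3 applies. ∎

The bound on $\dim Z_W$ is sharp. Let $Y$ be a K3 surface, $X=Y\times\mathbb C^2$ and $W=z_1z_2$. Let $a$ be the tensor product of the tangent bundle $TY$ with the factorization $(z_1,z_2)$. Then $\chi(a,a)=\chi(TY,TY)=-88$.

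## 8. Conclusions and further directions

Compactness of the critical set is enough to realize the bulk and boundary state spaces of [BDLT] as spaces of asymptotic ground states. For Kähler $X$, it also gives the Hodge decomposition, the Lefschetz decomposition and positivity, including positivity for the charges of D-branes.

Three matters are not settled here. First, the real structure $\kappa$ is defined only modulo $O(t^{-\infty})$, and we have not compared it with the topological real structure on vanishing cohomology. Second, we do not claim that the exponent $2-2d$ in Theorem 1.1 is optimal. Third, Proposition 5.3 computes only the Euler characteristic, so it does not establish the topological Cardy constraint with general boundary insertions.

## References

[AS] M. F. Atiyah, I. M. Singer, *The index of elliptic operators III*, Ann. of Math. 87 (1968).

[BDLT] E. M. Babalic, D. Doryn, C. I. Lazaroiu, M. Tavakol, *Differential models for B-type open-closed topological Landau-Ginzburg theories*, Commun. Math. Phys. 361 (2018).

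[BGS] J.-M. Bismut, H. Gillet, C. Soulé, *Analytic torsion and holomorphic determinant bundles I*, Commun. Math. Phys. 115 (1988).

[BW] M. K. Brown, M. E. Walker, *Standard conjecture D for matrix factorizations*, Adv. Math. 366 (2020).

[Col] J.-F. Colombeau, *New Generalized Functions and Multiplication of Distributions*, North-Holland, 1984.

[CV] S. Cecotti, C. Vafa, *Topological–anti-topological fusion*, Nucl. Phys. B 367 (1991).

[DL] D. Doryn, C. I. Lazaroiu, *Non-degeneracy of cohomological traces for general Landau-Ginzburg models*, arXiv:1802.06261.

[F] H. Fan, *Schrödinger equations, deformation theory and tt\*-geometry*, arXiv:1107.1290.

[H] D. Huybrechts, *Complex Geometry: An Introduction*, Springer, 2005.

[K] B. Kim, *Hirzebruch-Riemann-Roch for global matrix factorizations*, arXiv:2106.00435.

[LW] S. Li, H. Wen, *On the L²-Hodge theory of Landau-Ginzburg models*, Adv. Math. 396 (2022).

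[M1] T. Mochizuki, *L²-complexes and twistor complexes of tame harmonic bundles*, preprint.

[M2] T. Mochizuki, *A generalization of Barannikov-Kontsevich theorem*, preprint.

[MPSW] W. F. Moore, G. Piepmeyer, S. Spiroff, M. E. Walker, *Hochster's theta invariant and the Hodge–Riemann bilinear relations*, Adv. Math. 226 (2011).

[PV] A. Polishchuk, A. Vaintrob, *Chern characters and Hirzebruch-Riemann-Roch formula for matrix factorizations*, arXiv:1002.2116.

[Q] D. Quillen, *Superconnections and the Chern character*, Topology 24 (1985).

[Sai] M. Saito, *Modules de Hodge polarisables*, Publ. RIMS 24 (1988).

[Sh] M. Shoemaker, *A localized Chern character for matrix factorizations and Hirzebruch–Riemann–Roch*, arXiv:2612.50548.

[Sim] C. Simpson, *Higgs bundles and local systems*, Publ. Math. IHÉS 75 (1992).

[W] E. Witten, *Supersymmetry and Morse theory*, J. Differential Geom. 17 (1982).
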